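\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
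\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The exact average of triple product central values]
{A Short Proof of the Exact Average Formula for
Central Values of Triple Product \texorpdfstring{$L$}{L}-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guan's exact formula for the average of
$L(3k-1,f\times g\times h)$ over newforms $f,g$ of weight $2k$ and level $N$,
for every $k\geq1$ and every square-free $N$ with an odd number of prime factors.
In place of a relative trace formula we apply Parseval's identity to a
finite-dimensional space of vector-valued functions.
The average becomes a sum over the units of maximal quaternion orders,
and its three terms come from the units of trace $\pm2$, $0$ and $\pm1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

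\subsection{Main result}

This paper gives a simpler proof, in full generality, of the average formula
for triple product $L$-values due to Guan \cite[Theorem 1.1]{Guan}.
We begin with the notation needed to state it.

Fix $k\geq 1$ and a square-free $N$ for which the number $\omega(N)$ of prime
factors is odd. Write $\cF_{2k}(N)$ for the set of newforms
$f=\sum a_r(f)e^{2\pi irz}$ of weight $2k$ on $\Gamma_0(N)$ with $a_1(f)=1$.
Let $\pi_f$ be the automorphic representation of $\PGL(2,\A)$ attached to $f$,
and put
\[
(f,f)=\int_{\Gamma_0(N)\backslash\mathcal H}|f(z)|^2y^{2k}\,\frac{dx\,dy}{y^2},
\qquad s_p(f)=a_p(f)p^{1-k}=\pm1\quad(p\mid N).
\]
Our $L$-functions are completed unless they carry the subscript $\fin$.
For $f,g,h\in\cF_{2k}(N)$, the central value of the triple product and its root
number at $p\mid N$ are
\[
L_\fin(3k-1,f\times g\times h)=L_\fin(\tfrac12,\pi_f\otimes\pi_g\otimes\pi_h),
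\qquad \varepsilon_p=-s_p(f)s_p(g)s_p(h).
\]

Two quadratic fields $E_j\subset\CC$ occur in the formula:
\[
\begin{array}{c|ccccc}
j&E_j&\gamma_j&\tau_j&d_j&\ell_j\\ \hline
0&\Q(\sqrt{-1})&\sqrt{-1}&1+\sqrt{-1}&4&2\\
1&\Q(\sqrt{-3})&\frac12(1+\sqrt{-3})&\sqrt{-3}&3&3
\end{array}
\]
We drop the index $j$ when it is fixed. The field $E$ has discriminant $-d$,
quadratic character $\chi_{-d}$, ring of integers $\cO_E=\Z[\gamma]$, and
$2\ell$ units. The unit $\gamma$ has trace $j$, the only ramified prime is
$\ell$, and $\tau$ has norm $\ell$. The class number is one, that is,
\begin{equation}\label{classone}
\A_E^\times=E^\times\cdot\CC^\times\cdot\widehat{\cO}_E^\times .
\end{equation}
Hence the characters of $[E^\times]=\A^\times E^\times\backslash\A_E^\times$
that are unramified at all finite places are the $\Omega_m$, $m\in\ell\Z$,
determined by $\Omega_{m,\infty}(z)=(z/\bar z)^m$.
Given $h\in\cF_{2k}(N)$, call an integer $m$ \emph{admissible} for $E$ if
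\begin{equation}\label{admissible}
|m|\leq k-1,\qquad \ell\mid m,\qquad
(-1)^{m/\ell}=s_\ell(h)\ \text{ in case }\ell\mid N .
\end{equation}

Finally put $n=k-1$, and let $C_{r_1,r_2,r_3}$ be the coefficient of
$\prod_{i=1}^3X_i^{2n-r_i}Y_i^{r_i}$ in
\[
\bP=(X_1Y_2-X_2Y_1)^n(X_2Y_3-X_3Y_2)^n(X_3Y_1-X_1Y_3)^n .
\]
For $|m|\leq n$ and $|z|=1$ set
\begin{equation}\label{defI}
\bI^{(m)}(z)=\sum_{\substack{0\leq r_1,r_2\leq 2n\\ r_1+r_2=2n-m}}
z^{2(n-r_1)}
\frac{|C_{r_1,r_2,n+m}|^2}{\binom{2n}{r_1}\binom{2n}{r_2}\binom{2n}{n+m}} .
\end{equation}

\begin{Theorem}[Main Theorem]\label{main}
Every $h\in\cF_{2k}(N)$ satisfies
\begin{multline}\label{maineq}
\frac{N}{2^{12k-4}\pi^{6k-1}}
\sum_{\substack{f,g\in\cF_{2k}(N)\\ \varepsilon_p=-1,\ \forall p\mid N}}
\frac{L_\fin(3k-1,f\times g\times h)}{(f,f)(g,g)(h,h)}\\
=\frac{1-24\delta(k)/\varphi(N)}{2^{\omega(N)}\Gamma(2k)\Gamma(2k-1)^2}
+\frac{\Gamma(2k-1)}{\Gamma(k)^3\Gamma(3k-1)}\cdot
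\frac{4\nu_0L_0+6\sqrt3\,\nu_1L_1}{(4\pi)^{2k}(h,h)} .
\end{multline}
Here $\varphi$ is Euler's function, $\delta(1)=1$, $\delta(k)=0$ for $k>1$, and
\begin{align*}
\nu_j&=2^{\ord_{\ell_j}(N)}\prod_{p\mid N}\frac{1-\chi_{-d_j}(p)}2,\\
L_j&=\sum_{m\text{ admissible for }E_j}\bI^{(m)}(\gamma_j)\,
L_\fin(\tfrac12,(\pi_h)_{E_j}\otimes\Omega_m),
\end{align*}
where $(\pi_h)_E$ denotes the base change of $\pi_h$ to $E$.
\end{Theorem}

\begin{remark}\label{dictionary}
1) The $L$-value in $L_j$ equals $L_\fin(k,h)L_\fin(k,h\otimes\chi_{-d_j})$ when
$m=0$. When $m\neq0$ it is the central value of the convolution of $h$ with the
theta series of $\Omega_m$, written
$L_\fin(k+|m|+\frac12,h\times\Theta_{\Omega_m})$ in \cite{Guan}.

2) The constant $I_j(\Omega_m)$ of \cite{Guan} is $\bI^{(m)}(\gamma_j)$ for
admissible $m$ and zero otherwise. The exponent $m/\ell$ in \eqref{admissible}
is misprinted as $\ord_2(m/\ell)$ in \cite[Lemma 5.9]{Guan}.
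The congruences derived just before that lemma agree with \eqref{admissible}.
See also Example \ref{level2}.
\end{remark}

\subsection{Period formulas}

Harris--Kudla \cite{HK}, Gross--Kudla \cite{GK} and
B\"ocherer--Schulze-Pillot \cite{BSP} connected central triple product values
with trilinear periods on quaternion algebras, and Ichino \cite{Ichino} proved
the general identity. The corresponding identity for toric periods is due to
Waldspurger \cite{Wald}. It was made explicit by Gross \cite{Gross} and, in
great generality, by Cai--Shu--Tian \cite{CST}.

Like \cite{Guan}, we start from the general formulas of Ichino and Waldspurger.
The two specializations we need are not new in substance, but we derive them, so
that every constant in \eqref{maineq} can be checked here.
Our other inputs are standard: the Jacquet--Langlands correspondence, the
Rankin--Selberg formula for $(f,f)$, and the basic arithmetic of quaternion
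algebras, including the mass formula. No result of \cite{Guan} is assumed.

\subsection{Parseval's identity and the relative trace formula}

Feigon and Whitehouse \cite{FW} proved Theorem \ref{main} in weight $2$ and
prime level. They applied Parseval's identity to the Gross--Kudla formula and
read off the secondary terms from the table of unit group orders in prime level.
The idea of using Parseval's identity is theirs. For other weights and levels
they remarked that one could use \cite{BSP}, but suggested that an adelic
relative trace formula might be preferable. Guan carried out that suggestion,
and we know of no other proof of the general case.
Martin \cite{Martin} used orthogonality in a similar spirit to average toric
periods in weight $2$.

We show that the finite argument works for all weights and levels in the theorem,
once the forms are taken to be vector-valued.
In \cite{Guan} the form $h$ is represented by a highest weight vector.
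This requires a matching test function, and it leads to orbital integrals that
are evaluated place by place. Here we use only the $\SU(2)$-invariant tensor
$\bP$. There is then no test function and no orbital integral to evaluate.
We also need no presentation of the quaternion algebra, no explicit local
embeddings, no comparison of maximal orders between $E_0$ and $E_1$, and no
ramified characters.

\subsection{Outline of the proof}

Section \ref{sec.prelim} attaches to $h$ a function $H$ on quaternionic ideals,
with values in the $(2k-1)$-dimensional representation of $\SU(2)$.
Section \ref{sec.periods} shows that the triple product values are the squared
absolute values of the entries of a bilinear form $T$, in the Hecke eigenbasis.
In Section \ref{sec.spectral} we compute the norm of $T$ in a basis of functions
supported on single ideal classes $x$, and find
\[
\|T\|^2=\sum_x\frac1{|\Gamma_x|}\sum_{\xi\in\Gamma_x}Q(\xi,H(x)).
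\]
Here $\Gamma_x$ is a finite unit group and $Q$ is an explicit matrix coefficient.
In Section \ref{sec.geometric} we sort the units by trace, as in Eichler's class
number formula \cite{Eichler}. The units $\pm1$ give the main term.
The others give squared coordinates of $H$ at one CM point for each $E_j$, and
these are the $L$-values in $L_j$.
Section \ref{sec.examples} contains two checks that are not part of the proof.

\section{Preliminaries}\label{sec.prelim}

Inner products are linear in the first variable, and a hat denotes
$\otimes\,\widehat\Z$.

\subsection{The representation of \texorpdfstring{$\SU(2)$}{SU(2)}}

View the nonzero Hamilton quaternions as
$\bH^\times=\R^\times\SU(2)\subset\GL(2,\CC)$, and write
$\underline z=\diag(z,\bar z)$ for $z\in\CC^\times$.
Let $V$ be the space of binary forms $w(X,Y)$ of degree $2n$, with the action
$(uw)(X,Y)=\det(u)^{-n}w((X,Y)u)$.
It is an irreducible representation of $\bH^\times/\R^\times$ of dimension
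$2k-1$. It is unitary when the monomials $e_r=X^{2n-r}Y^r$ are taken to be
orthogonal with $\|e_r\|^2=\binom{2n}r^{-1}$.
The vectors $w_m=e_{n+m}/\|e_{n+m}\|$, $|m|\leq n$, form an orthonormal basis,
and
\begin{equation}\label{weights}
\underline z\,w_m=(z/\bar z)^{-m}w_m .
\end{equation}

Being a product of determinants, $\bP\in V^{\otimes3}$ is invariant under the
diagonal action. Define an antilinear map $B:V\to V\otimes V$ and a function $Q$
on $\bH^\times\times V$ by
\[
\langle a,B(w)\rangle=\frac{\langle a\otimes w,\bP\rangle}{\|\bP\|}
\quad(a\in V\otimes V),\qquad
Q(u,w)=\langle(u\otimes1)B(w),B(w)\rangle .
\]
For $b\in\bH^\times$, the invariance of $\bP$ gives
\begin{equation}\label{equivariance}
B(bw)=(b\otimes b)B(w),\qquad Q(bub^{-1},bw)=Q(u,w).
\end{equation}
Also $Q(-u,w)=Q(u,-w)=Q(u,w)$.

\begin{Lemma}\label{su2}
For $w\in V$ and $|z|=1$ we have
\begin{enumerate}
\item $Q(1,w)=\|w\|^2/(2k-1)$;
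\item $Q(\underline z,w)=\|\bP\|^{-2}\sum_{|m|\leq n}
\bI^{(m)}(z)\,|\langle w_m,w\rangle|^2$;
\item $\|\bP\|^2=\Gamma(k)^3\Gamma(3k-1)/\Gamma(2k-1)^3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\bP=\sum_m\bP_m\otimes w_m$, so that
$B(w)=\|\bP\|^{-1}\sum_m\langle w_m,w\rangle\bP_m$.

(1) By Schur's lemma the invariant Hermitian form $\|B(w)\|^2$ is a multiple of
$\|w\|^2$. The multiple is determined by $\sum_m\|B(w_m)\|^2=1$.

(2) Since $\bP$ has total degree $3n$ in the $Y_i$,
\[
\bP_m=\|e_{n+m}\|\sum_{r_1+r_2=2n-m}C_{r_1,r_2,n+m}\,e_{r_1}\otimes e_{r_2}.
\]
The operator $\underline z\otimes1$ multiplies $e_{r_1}\otimes e_{r_2}$ by
$z^{2(n-r_1)}$. So $\langle(\underline z\otimes1)\bP_m,\bP_{m'}\rangle$ is zero
for $m\neq m'$, and is the sum \eqref{defI} for $m=m'$.

(3) The coefficient of $X_3^{2n}$ in $\bP$ is
$\bP_{-n}=(-Y_1Y_2)^n(X_1Y_2-X_2Y_1)^n$. By (1),
\begin{align*}
\frac{\|\bP\|^2}{2n+1}=\|\bP_{-n}\|^2
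&=\sum_{r=0}^n\frac{\binom nr^2}{\binom{2n}{n+r}\binom{2n}r}
=\binom{2n}n^{-2}\sum_{r=0}^n\binom{n+r}n\binom{2n-r}n .
\end{align*}
The last sum is the coefficient of $t^n$ in $(1-t)^{-n-1}(1-t)^{-n-1}$, which is
$\binom{3n+1}n$. Hence $\|\bP\|^2=n!^3(3n+1)!/(2n)!^3$.
\end{proof}

The value in (3) is found in \cite{CC}, and the same binomial sum occurs in
\cite{Guan}.

\subsection{Quaternion algebras and measures}

A reference for the facts quoted here is \cite{Voight}.
Let $D/\Q$ be the quaternion algebra ramified exactly at $\infty$ and the primes
dividing $N$, with reduced norm $\nrd$ and reduced trace $\trd$.
An imaginary quadratic field embeds in $D$ if and only if no $p\mid N$ splits in
it. Fix an identification $D_\infty=\bH$ and a maximal order $\cO$.
For $p\nmid N$ we have $\cO_p\cong M(2,\Z_p)$. For $p\mid N$, the group
$\cO_p^\times$ is the kernel of the surjection
$\ord_p\circ\nrd:D_p^\times\to\Z$.

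The group $D^\times$ acts on $\cX=\widehat D^\times/\widehat\cO^\times$ with
finitely many orbits and finite stabilizers
$\Gamma_x=D^\times\cap x\widehat\cO^\times x^{-1}$.
A sum $\sum_x$ always runs over representatives of these orbits.
Eichler's mass formula reads
\[
\mu:=\sum_x\frac1{|\Gamma_x|}=\frac{\varphi(N)}{24}.
\]

Let $G$ be the algebraic group $D^\times$ modulo its center, and
$[G]=G(\Q)\backslash G(\A)$. Choose Haar measures $du_v$ for which $G(\R)$ and
the images of the $\cO_p^\times$ have volume $1$. The orbits of the product of
these compact groups on $[G]$ are indexed by $D^\times\backslash\cX$, and have
stabilizers isomorphic to $\Gamma_x/\{\pm1\}$. So $\prod_vdu_v$ gives $[G]$
volume $2\mu$. The Tamagawa measure gives it volume $2$, and is therefore
$du=\mu^{-1}\prod_vdu_v$. For right $\widehat\cO^\times$-invariant $\psi$,
\begin{equation}\label{integration}
\int_{[G]}\psi(u)\,du=\frac2\mu\sum_x\frac1{|\Gamma_x|}
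\int_{G(\R)}\psi(u_\infty x)\,du_\infty .
\end{equation}

\subsection{Vector-valued forms and the Jacquet--Langlands correspondence}

Consider the finite-dimensional Hilbert space
\begin{gather*}
\cM=\{F:\cX\to V\ :\ F(\xi x)=\xi F(x)\text{ for all }\xi\in D^\times\},\\
\langle F,F'\rangle=\sum_x\frac{\langle F(x),F'(x)\rangle}{|\Gamma_x|}.
\end{gather*}
For $F\in\cM$ and $w\in V$ define a function on $[G]$ by
\[
\phi_{F,w}(u)=\langle u_\infty w,F(u_\fin)\rangle .
\]
Sending $F$ to the map $w\mapsto\phi_{F,w}$ identifies $\cM$ antilinearly with
the space of $G(\R)$-maps from $V$ to $L^2([G])^{\widehat\cO^\times}$.
By \eqref{integration} and Schur orthogonality,
\begin{equation}\label{norm}
\langle\phi_{F,w},\phi_{F',w'}\rangle
=\frac{2}{(2k-1)\mu}\,\langle w,w'\rangle\,\langle F',F\rangle .
\end{equation}

\begin{Theorem}[\cite{JL}]
The automorphic representations of $G(\A)$ with Archimedean component $V$ and a
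nonzero $\widehat\cO^\times$-fixed vector are the transfers $\pi'_f$ of the
$\pi_f$, $f\in\cF_{2k}(N)$, together with the trivial representation if $k=1$.
Each has multiplicity one, and the $\widehat\cO^\times$-fixed vectors in its
finite part form a line. For $p\nmid N$ one has $\pi'_{f,p}\cong\pi_{f,p}$.
For $p\mid N$, $\pi_{f,p}$ is the twist of the Steinberg representation by the
unramified character $p\mapsto s_p(f)$, and $\pi'_{f,p}$ is that character
composed with $\nrd$.
\end{Theorem}

Thus $\cM$ has an orthonormal basis consisting of one function $F_f$ for each
$f\in\cF_{2k}(N)$, with $\phi_{F_f,w}\in\pi'_f$, and, if $k=1$, the constant
$F_0=\mu^{-1/2}$. From now on $h$ is fixed and $H=F_h$. We have
\begin{equation}\label{AL}
H(xu)=s_p(h)^{\ord_p\nrd(u)}H(x)\qquad(p\mid N,\ u\in D_p^\times).
\end{equation}

\subsection{\texorpdfstring{$L$}{L}-factors}

Write $\zeta^*(s)=\prod_v\zeta_v(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$.
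If $p\nmid N$ and $\pi_{f,p}$ has Satake parameters $\beta^{\pm1}$, then
\[
L_p(1,\pi_f,\Ad)^{-1}=(1-p^{-1})(1-\beta^2p^{-1})(1-\beta^{-2}p^{-1}).
\]
If $p\mid N$, then
\begin{equation}\label{steinberg}
\begin{gathered}
L_p(1,\pi_f,\Ad)=\zeta_p(2),\\
L_p(\tfrac12,\pi_f\otimes\pi_g\otimes\pi_h)^{-1}
=(1+\varepsilon_pp^{-2})(1+\varepsilon_pp^{-1})^2 .
\end{gathered}
\end{equation}
We use the Rankin--Selberg formula for the Petersson norm
(see \cite[Theorem 5.1]{Hida}) in the form
\begin{equation}\label{adjoint}
\frac1{L_\fin(1,\pi_f,\Ad)}=\frac{2N(2k-1)}\pi\,\kappa(f),
\qquad\text{where }\kappa(f)=\frac{\Gamma(2k-1)}{(4\pi)^{2k}(f,f)} .
\end{equation}

\section{The Two Period Formulas}\label{sec.periods}

\subsection{The trilinear period}

Put $\Pi=\pi_f\otimes\pi_g\otimes\pi_h$ and
$\Pi'=\pi'_f\otimes\pi'_g\otimes\pi'_h$, and let $L(s,\Pi,\Ad)$ be the product
of the three adjoint $L$-functions. As the Tamagawa measure is
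$\mu^{-1}\prod_vdu_v$, Ichino's formula takes the following form.

\begin{Theorem}[{\cite[Theorem 1.1, Lemma 2.2]{Ichino}}]\label{Ichino}
For $0\neq\Phi=\otimes_v\Phi_v\in\Pi'$,
\[
\frac{\bigl|\int_{[G]}\Phi(u,u,u)\,du\bigr|^2}{\|\Phi\|^2}
=\frac{\zeta^*(2)^2}{8\mu}\,\frac{L(\frac12,\Pi)}{L(1,\Pi,\Ad)}\prod_vI_v,
\]
where
\[
I_v=\frac{L_v(1,\Pi,\Ad)}{\zeta_v(2)^2L_v(\frac12,\Pi)}
\int_{G(\Q_v)}\frac{\langle\Pi'_v(u_v,u_v,u_v)\Phi_v,\Phi_v\rangle}
{\|\Phi_v\|^2}\,du_v .
\]
If $p\nmid N$ and $\Phi_p$ is fixed by $(\cO_p^\times)^3$, then $I_p=1$.
\end{Theorem}

Define a bilinear form on $\cM$ by
\begin{equation}\label{defT}
T(F,F')=\sum_x\frac1{|\Gamma_x|}
\bigl\langle F(x)\otimes F'(x),\,B(H(x))\bigr\rangle .
\end{equation}
The next proof takes the invariant tensor as test vector, as in \cite{BSP,CC}.

\begin{Proposition}\label{triple}
If $\varepsilon_p=-1$ for all $p\mid N$, then
\[
|T(F_f,F_g)|^2=2^{\omega(N)+5}\pi N\,\kappa(f)\kappa(g)\kappa(h)\,
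L_\fin(3k-1,f\times g\times h).
\]
Otherwise $T(F_f,F_g)=0$.
\end{Proposition}

\begin{proof}
Let $\Phi\in\Pi'$ be the image of $\bP/\|\bP\|$ under the tensor product of the
three maps $w\mapsto\phi_{F,w}$ with $F=F_f,F_g,H$.
It is factorizable, with $\Phi_\infty$ proportional to $\bP$ and each $\Phi_p$
fixed by $(\cO_p^\times)^3$. As $\bP$ is invariant,
\[
\Phi(u,u,u)=\|\bP\|^{-1}
\langle\bP,F_f(u_\fin)\otimes F_g(u_\fin)\otimes H(u_\fin)\rangle .
\]
So \eqref{integration} and \eqref{norm} give
\[
\int_{[G]}\Phi(u,u,u)\,du=\frac2\mu\,\overline{T(F_f,F_g)},\qquad
\|\Phi\|^2=\Bigl(\frac2{(2k-1)\mu}\Bigr)^3 .
\]
The integrand in $I_\infty$ is identically $1$, so $I_\infty$ just cancels the
Archimedean factors of the $L$-functions. For $p\mid N$, the group $G(\Q_p)$
consists of two cosets of volume $1$, on which the integrand is $1$ and
$-\varepsilon_p$. Thus $I_p=0$ if $\varepsilon_p=1$, and
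$I_p=2(1-p^{-1})^2$ if $\varepsilon_p=-1$, by \eqref{steinberg}.
When all $\varepsilon_p=-1$, Theorem \ref{Ichino} therefore says
\[
\frac{(2k-1)^3\mu}2\,|T(F_f,F_g)|^2
=\frac{\zeta(2)^2}{8\mu}\cdot2^{\omega(N)}\Bigl(\frac{24\mu}N\Bigr)^2
\frac{L_\fin(\frac12,\Pi)}{L_\fin(1,\Pi,\Ad)} .
\]
Now insert $\zeta(2)=\pi^2/6$ and \eqref{adjoint}.
\end{proof}

\subsection{The toric period}

Let $E$ be $E_0$ or $E_1$, and suppose that it is embedded in $D$.
Let $\eta$ be the Hecke character attached to $\chi_{-d}$.
Then $L_\infty(1,\eta)=1/\pi$, and $L(1,\eta)=1/(\ell\sqrt d)$ by Dirichlet's
class number formula. Choose Haar measures $dt_v$ on $E_v^\times/\Q_v^\times$
for which $\CC^\times/\R^\times$ and the images of the $\cO_{E,p}^\times$ have
volume $1$. By \eqref{classone}, their product gives $[E^\times]$ volume
$|\cO_E^\times/\{\pm1\}|^{-1}=1/\ell$. Waldspurger's formula uses the measure of
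total volume $2L(1,\eta)$, which is therefore $dt=\frac2{\sqrt d}\prod_vdt_v$.

\begin{Theorem}[\cite{Wald}; see also \cite{CST}]\label{Wald}
For a character $\Omega$ of $[E^\times]$ and $0\neq\phi=\otimes_v\phi_v\in\pi'_h$,
\[
\frac{\bigl|\int_{[E^\times]}\phi(t)\Omega(t)\,dt\bigr|^2}{\|\phi\|^2}
=\frac2{\sqrt d}\cdot
\frac{\zeta^*(2)L(\frac12,(\pi_h)_E\otimes\Omega)}{2L(1,\pi_h,\Ad)}
\prod_v\alpha_v,
\]
where
\[
\alpha_v=\frac{L_v(1,\eta)L_v(1,\pi_h,\Ad)}
{\zeta_v(2)L_v(\frac12,(\pi_h)_E\otimes\Omega)}
\int_{E_v^\times/\Q_v^\times}
\frac{\langle\pi'_{h,v}(t_v)\phi_v,\phi_v\rangle}{\|\phi_v\|^2}\,
\Omega_v(t_v)\,dt_v .
\]
If $p\nmid N\ell$, $\Omega_p$ is unramified, and $\phi_p$ is fixed by the units
of a maximal order containing $\cO_{E,p}$, then $\alpha_p=1$.
\end{Theorem}

By the Skolem--Noether theorem we may choose $b\in\bH^\times$ with
$b^{-1}zb=\underline z$ for all $z\in E_\infty^\times=\CC^\times$.

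\begin{Proposition}\label{toric}
Let $y\in\cX$ be fixed by $\gamma$, and put $c_m=\langle bw_m,H(y)\rangle$ for
$|m|\leq n$. If $m$ is admissible, then
\[
|c_m|^2=4\ell^2\sqrt d\cdot2^{\ord_\ell(N)}\,\kappa(h)\,
L_\fin(\tfrac12,(\pi_h)_E\otimes\Omega_m).
\]
Otherwise $c_m=0$.
\end{Proposition}

\begin{proof}
Represent $y$ by an element of $\widehat D^\times$. The order
$y\widehat\cO y^{-1}$ contains $\widehat\Z[\gamma]=\widehat\cO_E$, so
$\widehat\cO_E^\times$ fixes $y$. Since $\gamma H(y)=H(y)$, we get
$c_m=\gamma^{-2m}c_m$ from \eqref{weights}. Thus $c_m=0$ unless $\ell\mid m$.
Assume $\ell\mid m$. As $\tau$ is a unit away from $\ell$,
\[
\sigma:=\Omega_{m,\ell}(\tau)=(\tau/\bar\tau)^{-m}=(-1)^{m/\ell},
\]
and $\tau y$ differs from $y$ only at $\ell$. If $\ell\mid N$, then \eqref{AL}
gives $\tau H(y)=s_\ell(h)H(y)$, whence $c_m=\sigma s_\ell(h)c_m$.
This proves the vanishing statement.

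Now let $m$ be admissible. We apply Theorem \ref{Wald} to $\Omega=\Omega_m$ and
$\phi(u)=\phi_{H,bw_m}(uy)$. By \eqref{classone} and \eqref{weights},
$\phi(t)\Omega_m(t)=c_m$ for every $t\in\A_E^\times$.
So the period is $2c_m/(\ell\sqrt d)$, while $\|\phi\|^2=2/((2k-1)\mu)$ by
\eqref{norm}. We have $\alpha_p=1$ for $p\nmid N\ell$, and three kinds of places
remain.

(i) \emph{$v=\infty$.} The integrand is identically $1$. So $\alpha_\infty$
cancels the Archimedean factors of the $L$-functions and leaves
$L_\infty(1,\eta)=1/\pi$.

(ii) \emph{$p\mid N$.} Here $E_p$ is a field, with ramification index $e$ equal
to $2$ if $p=\ell$ and to $1$ otherwise. The character $\pi'_{h,p}\Omega_{m,p}$
of $E_p^\times$ is trivial on $\Q_p^\times\cO_{E,p}^\times$. If $p=\ell$ it is
also trivial on $\tau$, by admissibility. Hence it is trivial.
It follows that the integral equals $e$, and that $(\pi_h)_E\otimes\Omega_m$ is
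the Steinberg representation at $p$. Its central $L$-factor is
$\zeta_{E_p}(1)=\zeta_p(1)L_p(1,\eta)$. With \eqref{steinberg} we get
$\alpha_p=e(1-p^{-1})$.

(iii) \emph{$p=\ell\nmid N$.} Let $\beta^{\pm1}$ be the Satake parameters of
$\pi_{h,\ell}$, and put
\[
A_\pm=(1\pm\sigma\beta\ell^{-1/2})(1\pm\sigma\beta^{-1}\ell^{-1/2}).
\]
In $y_\ell\cO_\ell y_\ell^{-1}\cong M(2,\Z_\ell)$ the element $\tau$ has
determinant $\ell$, so it lies in the double coset of $\diag(\ell,1)$.
This double coset consists of $\ell+1$ cosets, and its Hecke operator acts on
$\phi_\ell$ by $\sqrt\ell(\beta+\beta^{-1})$. The normalized matrix coefficient
of $\phi_\ell$ is constant on the double coset, so its value at $\tau$ is
$\sqrt\ell(\beta+\beta^{-1})/(\ell+1)$. Since $1$ and $\tau$ represent
$E_\ell^\times/\Q_\ell^\times\cO_{E,\ell}^\times$, the integral is
\[
1+\frac{\sigma\sqrt\ell(\beta+\beta^{-1})}{\ell+1}=\frac{A_+}{1+\ell^{-1}} .
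\]
On the other hand $L_\ell(1,\eta)=1$,
\[
L_\ell(\tfrac12,(\pi_h)_E\otimes\Omega_m)^{-1}=A_-,\qquad
L_\ell(1,\pi_h,\Ad)^{-1}=(1-\ell^{-1})A_+A_- .
\]
Hence $\alpha_\ell=1$.

Altogether Theorem \ref{Wald} says
\[
\frac{2(2k-1)\mu}{\ell^2d}\,|c_m|^2
=\frac{\zeta(2)}{\pi\sqrt d}\cdot2^{\ord_\ell(N)}\,\frac{24\mu}N\cdot
\frac{L_\fin(\frac12,(\pi_h)_E\otimes\Omega_m)}{L_\fin(1,\pi_h,\Ad)},
\]
and \eqref{adjoint} turns this into the stated formula.
\end{proof}

\section{Spectral Side: Parseval's Identity}\label{sec.spectral}

\begin{Theorem}\label{parseval}
We have
\[
\sum_{f,g\in\cF_{2k}(N)}|T(F_f,F_g)|^2+\frac{48\,\delta(k)}{\varphi(N)}
=\sum_x\frac1{|\Gamma_x|}\sum_{\xi\in\Gamma_x}Q(\xi,H(x)).
\]
\end{Theorem}

\begin{proof}
Let $\|T\|^2=\sum_{F,F'}|T(F,F')|^2$, where $F$ and $F'$ run over an orthonormal
basis of $\cM$. By Parseval's identity in $\cM\otimes\cM$, this does not depend
on the basis.

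The eigenbasis gives the left side. For $k>1$ this is immediate.
For $k=1$ we have $V=\CC$ and
$T(F_0,F)=T(F,F_0)=\mu^{-1/2}\langle F,\overline H\rangle$, where $\overline H$
is a unit vector orthogonal to $F_0$. So the pairs involving $F_0$ contribute
$2/\mu=48/\varphi(N)$.

For the second basis, let $x$ run over the orbit representatives and $w$ over an
orthonormal basis of $V^{\Gamma_x}$. Take the function $F_{x,w}\in\cM$ that is
supported on $D^\times x$ and has value $|\Gamma_x|^{1/2}w$ at $x$.
By \eqref{defT}, $T(F_{x,w},F_{x',w'})$ is zero if $x\neq x'$, and equals
$\langle w\otimes w',B(H(x))\rangle$ if $x=x'$.
Let $P_x=|\Gamma_x|^{-1}\sum_{\xi\in\Gamma_x}\xi$ be the orthogonal projection
of $V$ onto $V^{\Gamma_x}$. Then
\[
\|T\|^2=\sum_x\bigl\langle(P_x\otimes P_x)B(H(x)),\,B(H(x))\bigr\rangle .
\]
Since $\Gamma_x$ fixes $H(x)$, \eqref{equivariance} shows that
$\xi\otimes\xi'$ and $\xi\xi'^{-1}\otimes1$ agree on $B(H(x))$ for
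$\xi,\xi'\in\Gamma_x$. We may therefore replace $P_x\otimes P_x$ by
$P_x\otimes1$, which gives the right side.
\end{proof}

\section{Geometric Side: Units Sorted by Trace}\label{sec.geometric}

An element $\xi\in\Gamma_x$ is a unit of an order in the definite algebra $D$.
So it has reduced norm $1$ and integral trace of absolute value at most $2$,
with trace $\pm2$ only for $\xi=\pm1$. Put
\[
J(j)=\sum_x\frac1{|\Gamma_x|}
\sum_{\substack{\xi\in\Gamma_x\\ \trd\xi=j}}Q(\xi,H(x)).
\]
Replacing $\xi$ by $-\xi$ shows that $J(-j)=J(j)$. The right side of Theorem
\ref{parseval} is therefore $2J(2)+J(0)+2J(1)$.

\begin{Theorem}\label{geometric}
We have
\[
J(2)=\frac1{2k-1},\qquad
J(j)=2^{\omega(N)+1}\,\ell_j\sqrt{d_j}\;
\frac{\kappa(h)\,\nu_jL_j}{\|\bP\|^2}\quad(j=0,1).
\]
\end{Theorem}

\subsection{Fixed points}

The following lemma is a special case of Eichler's count of optimal embeddings
\cite{Eichler}.

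\begin{Lemma}\label{fixed}
Suppose that $E=E_j$ is embedded in $D$, and let $\cY\subset\cX$ be the set of
fixed points of $\gamma$. Then $E^\times$ has exactly
$\prod_{p\mid N}(1-\chi_{-d}(p))$ orbits on $\cY$, and all stabilizers have
order $2\ell$. The orbits have representatives that agree at every $p\nmid N$.
\end{Lemma}

\begin{proof}
The set $\cY$ is the restricted product of the sets $\cY_p$ of fixed points of
$\gamma$ in $D_p^\times/\cO_p^\times$.

For $p\nmid N$, the quotient $D_p^\times/\cO_p^\times$ is the set of lattices in
$\Q_p^2$, and $\Q_p^2$ is a free $E_p$-module of rank one. The lattices fixed by
$\gamma$ are thus the fractional ideals of $\Z_p[\gamma]=\cO_{E,p}$.
These are principal, so $\cY_p$ is a single $E_p^\times$-orbit.

For $p\mid N$, the map $\ord_p\circ\nrd$ identifies $D_p^\times/\cO_p^\times$
with $\Z$, and $\gamma$ acts trivially. The group $E_p^\times$ acts through
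translations by $2\Z$ if $p$ is inert, and by $\Z$ if $p$ is ramified.
So it has $1-\chi_{-d}(p)$ orbits.

In both cases the stabilizers are $\cO_{E,p}^\times$. Hence $\widehat E^\times$
has the stated number of orbits on $\cY$, with representatives as stated and with
stabilizers $\widehat\cO_E^\times$. By \eqref{classone}, $E^\times$ has the same
orbits, and its stabilizers are $\cO_E^\times$.
\end{proof}

\subsection{Evaluation of the three terms}

\begin{proof}[Proof of Theorem \ref{geometric}]
Lemma \ref{su2}(1) gives $J(2)=\|H\|^2/(2k-1)=1/(2k-1)$.

Let $j\in\{0,1\}$. An element of $D$ with norm $1$ and trace $j$ generates a
copy of $E=E_j$. If $E$ does not embed in $D$, then $J(j)=0$. In that case some
$p\mid N$ splits in $E$, so $\nu_j=0$ as well. We may therefore fix an embedding
$E\subset D$.

The group $D^\times$ acts on the pairs $(\xi,x)$ with $x\in\cX$,
$\xi\in\Gamma_x$ and $\trd\xi=j$, by conjugation on $\xi$ and translation on $x$.
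By \eqref{equivariance}, $Q(\xi,H(x))$ is constant on orbits.
By the orbit--stabilizer formula, $J(j)$ is the sum of these constants over the
orbits, each divided by the order of the stabilizer.
All the $\xi$ in question are conjugate to $\gamma$, by the Skolem--Noether
theorem, and the centralizer of $\gamma$ is $E^\times$. So
\[
J(j)=\frac1{2\ell}\sum_{y\in E^\times\backslash\cY}Q(\gamma,H(y)).
\]
Take the representatives $y$ of Lemma \ref{fixed}. By \eqref{AL} the vectors
$H(y)$ agree up to sign, so all terms are equal. By \eqref{equivariance},
Lemma \ref{su2}(2) and Proposition \ref{toric}, their common value is
\[
Q(\underline\gamma,b^{-1}H(y))
=\frac1{\|\bP\|^2}\sum_{|m|\leq n}\bI^{(m)}(\gamma)|c_m|^2
=4\ell^2\sqrt d\cdot2^{\ord_\ell(N)}\,\frac{\kappa(h)L_j}{\|\bP\|^2}.
\]
Multiplying by $\frac1{2\ell}\prod_{p\mid N}(1-\chi_{-d}(p))$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
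Insert Proposition \ref{triple} and Theorem \ref{geometric} into Theorem
\ref{parseval}, and divide by $2^{\omega(N)+1}$. Since $\ell_0\sqrt{d_0}=4$ and
$2\ell_1\sqrt{d_1}=6\sqrt3$, and since $2k-1=1$ whenever $\delta(k)\neq0$, we get
\begin{multline*}
16\pi N\sum_{\substack{f,g\in\cF_{2k}(N)\\ \varepsilon_p=-1,\ \forall p\mid N}}
\kappa(f)\kappa(g)\kappa(h)\,L_\fin(3k-1,f\times g\times h)\\
=\frac{1-24\delta(k)/\varphi(N)}{2^{\omega(N)}(2k-1)}
+\frac{\kappa(h)}{\|\bP\|^2}\bigl(4\nu_0L_0+6\sqrt3\,\nu_1L_1\bigr).
\end{multline*}
Now divide by $\Gamma(2k-1)^3$, and substitute the definition of $\kappa$ and
Lemma \ref{su2}(3). As $16\pi(4\pi)^{-6k}=2^{4-12k}\pi^{1-6k}$, the result is
\eqref{maineq}.
\end{proof}

\section{Examples of small level}\label{sec.examples}

\begin{Example}
Let $N=11$ and $2k=2$. There are two ideal classes, with $|\Gamma_x|=4$ and $6$.
Since $H$ is a unit vector orthogonal to the constants, we may take
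$H=\sqrt{2/5}\,(2,-3)$. Then
\[
|T(H,H)|^2=\Bigl(\frac25\Bigr)^3\Bigl(\frac84-\frac{27}6\Bigr)^2=\frac25,
\qquad J(2)=1,\quad J(0)=\frac45,\quad J(1)=\frac35 .
\]
Theorem \ref{parseval} becomes $\frac25+\frac{48}{10}=2+\frac45+\frac65$.
\end{Example}

\begin{Example}\label{level2}
Let $N=2$ and $2k=8$. There is one ideal class, and $\Gamma_x/\{\pm1\}$ is the
rotation group of a tetrahedron. Realize $V$ as the harmonic cubics in
$t_1,t_2,t_3$, with $\gamma_0$ acting as the half-turn about the $t_3$-axis.
The invariant line is spanned by $t_1t_2t_3$, which has weights $\pm2$ about this
axis. So for $E_0$ we have $c_m\neq0$ exactly when $m=\pm2$.
The unique newform is $h=q-8q^2+\cdots$, with $s_2(h)=-1$, and $m=\pm2$ are
indeed the integers allowed by \eqref{admissible}.
\end{Example}

\end{document}
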